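# A short proof of the reduction theorem for angular values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyn and Hüls proved that, under a nonautonomous linear difference equation, every subspace approaches its trace space exponentially fast. The trace space is a direct sum of subspaces of the spectral fibers. It follows that outer angular values can be computed from trace spaces alone. We derive this theorem from the rank–nullity formula and one matrix identity, treating all spectral gaps at once. We also show that the resulting bound has the optimal order of decay for every system.

## 1. The theorem

### Setting

Consider the equation $u_{n+1}=A_nu_n$, $n\ge0$, in $\mathbb R^d$, where $A_n$ and $A_n^{-1}$ are uniformly bounded. Let $\Phi(n,m)$ be its solution operator. All norms are Euclidean norms or the induced operator norms.

The dichotomy spectrum is the set of $\gamma>0$ for which $u_{n+1}=\gamma^{-1}A_nu_n$ has no exponential dichotomy. As in [2], the theorem takes as given the spectral decomposition [1, 7], which consists of the following data.

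* The spectrum is $\bigcup_{i=1}^{\ell}[\sigma_i^-,\sigma_i^+]$, where $0<\sigma_\ell^-\le\sigma_\ell^+<\dots<\sigma_1^-\le\sigma_1^+$.
* There are splittings $\mathbb R^d=\mathcal W_n^1\oplus\dots\oplus\mathcal W_n^\ell$ into nonzero *fibers*. Their projectors $\Pi_{n,i}$ satisfy $\Phi(n,m)\Pi_{m,i}=\Pi_{n,i}\Phi(n,m)$. We put $P_{n,i}=\Pi_{n,i}+\dots+\Pi_{n,\ell}$.
* For every small $\varepsilon>0$, the rates $\alpha_i=\sigma_{i+1}^++\varepsilon$ and $\beta_i=\sigma_i^--\varepsilon$ satisfy, for some constant $K$,
$$
\|\Phi(n,m)P_{m,i+1}\|\le K\alpha_i^{\,n-m},\qquad
\|\Phi(m,n)(I-P_{n,i+1})\|\le K\beta_i^{\,m-n}
\tag{1}
$$
for all $n\ge m\ge0$ and $1\le i<\ell$.

On the half-line the fibers need not be unique, and we fix any choice.

Let $\mathcal G(s,d)$ be the set of $s$-dimensional subspaces of $\mathbb R^d$, where $1\le s\le d$. A *trace space at time $k$* is a direct sum of subspaces of the fibers $\mathcal W_k^i$. Those of dimension $s$ form the set $\mathcal D_k(s,d)$. The *trace space of $V$* is
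$$
\mathcal T_k(V)=\bigoplus_{i=1}^{\ell}\Pi_{k,i}\,(V\cap\operatorname{ran}P_{k,i}).
$$

Write $\angle(U,U')$ for the largest principal angle between $U,U'\in\mathcal G(s,d)$, and set
$$
a_{m,n}(V)=\sum_{j=m}^{n}\angle\big(\Phi(j-1,0)V,\Phi(j,0)V\big).
$$
The upper and lower *outer angular values*, introduced in [3], are
$$
\theta_s^{+}=\sup_{V\in\mathcal G(s,d)}\limsup_{n\to\infty}\frac{a_{1,n}(V)}n,\qquad
\theta_s^{-}=\sup_{V\in\mathcal G(s,d)}\liminf_{n\to\infty}\frac{a_{1,n}(V)}n .
$$

### Statement

**Theorem** (Beyn–Hüls [2, Theorems 3.4 and 3.6]). *Let $V\in\mathcal G(s,d)$ and $k\ge0$.*

**(a)** *We have $\mathcal T_k(V)\in\mathcal D_k(s,d)$. For any positive rates $\alpha_i,\beta_i$ satisfying (1), there is a constant $C=C(k,V)$ such that*
$$
\angle\big(\Phi(j,k)V,\Phi(j,k)\mathcal T_k(V)\big)\le C\Big(\max_{i<\ell}\frac{\alpha_i}{\beta_i}\Big)^{j-k}
\qquad\text{for all }j\ge k.
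$$
*If $\ell=1$, the angle is zero.*

**(b)** *The sequences $\frac1na_{1,n}(V)$ and $\frac1na_{1,n}(\mathcal T_0(V))$ have the same $\limsup$ and the same $\liminf$. The suprema defining $\theta_s^\pm$ may be restricted to $\mathcal D_0(s,d)$.*

**(c)** *If all fibers are one-dimensional, then*
$$
\theta_1^+=\max_{1\le i\le d}\ \limsup_{n\to\infty}\frac1n\sum_{j=1}^n\angle(\mathcal W_{j-1}^i,\mathcal W_j^i),
$$
*and the same formula holds for $\theta_1^-$ with $\liminf$.*

**The rate.** In [2], the estimates (1) are used with $\varepsilon=0$. Part (a) then gives exactly the rate printed there,
$$
q_*=\max_{i<\ell}\sigma_{i+1}^+/\sigma_i^- .
$$
Beyn and Hüls have since pointed out that $\varepsilon=0$ requires additional assumptions [5, §3.1]. Without such assumptions, (a) gives every rate $q>q_*$. Our statement covers both the original and the corrected version. Section 3 shows that our proof gives the rate $q_*$ for every system in which that rate is valid.

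### Previous proofs

The only proof of the full theorem that I know is the original one. The later papers [4] and [5], the second from September 2026, quote the theorem from [2]. The original proof of (a) has five parts:

1. a perturbation lemma for angles, imported from [3] ([2, Lemma 2.3]);
2. a bijection and relative-boundedness lemma for pairs of projectors ([2, Lemma 2.4]);
3. a convergence theorem for one spectral gap, valid after a waiting time ([2, Theorem 3.3]);
4. a recursively defined chain of subspaces, with an induction that identifies its last member as $\mathcal T_k(V)$;
5. an application of the one-gap theorem to each link of the chain.

A shorter argument is given in [5, Proposition 3.3] for the special case in which $V$ is a complement of some $\operatorname{ran}P_{0,m+1}$. Such a $V$ is a graph over the sum of the $m$ fastest fibers, and the graph map is conjugated by $\Phi(n,0)$. This special case does not suffice for (b), since the maximal rotation may occur in a nongeneric subspace.

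### What is new

We replace all five parts by one lemma about an arbitrary invertible matrix. Its proof uses no induction over the gaps, no intermediate subspaces, no smallness condition and no transversality assumption.

The idea is to start from a vector in the trace space. Its fiber components still lie in the trace space. Each component can be lifted separately to $V$, and the error of the lift lies in strictly slower fibers.

The ingredients are classical. The trace space is the associated graded space of $V$ with respect to the flag $(\operatorname{ran}P_{k,i})_i$. Making a triangular correction decay by conjugation is the device in Wilkinson's convergence proof for the QR algorithm [9], and in the special case from [5] above. The same geometry underlies the description of stable sets on Grassmannians and flag bundles [8, 6]. None of these results is used below. The contribution is the direct proof for arbitrary $V$, together with the optimality statement in Section 3.

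## 2. The proof

We first recall two standard facts about angles. If the columns of $B$ and $B'$ are orthonormal bases of $U$ and $U'$, then by definition $\cos\angle(U,U')$ is the least singular value of the square matrix $B^\top B'$. This number is symmetric in $U$ and $U'$. It equals the least length of the orthogonal projection onto $U$ of a unit vector in $U'$. By Pythagoras,
$$
\sin\angle(U,U')=\max_{x\in U',\ \|x\|=1}\operatorname{dist}(x,U).
\tag{2}
$$
Equivalently, $\angle(U,U')$ is the largest spherical distance from a unit vector in $U'$ to the unit sphere of $U$. Hence $\angle$ satisfies the triangle inequality.

Now fix $k$ and $V$, and drop $k$ from the notation for the projectors. Put $P_{\ell+1}=0$ and
$$
V_i=V\cap\operatorname{ran}P_i,\qquad T_i=\Pi_iV_i,\qquad T=\bigoplus_{i=1}^\ell T_i=\mathcal T_k(V).
$$
For each $i\le\ell$, choose a linear right inverse $L_i:T_i\to V_i$ of the surjection $\Pi_i:V_i\to T_i$.

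**Lemma.** *We have $\dim T=\dim V$, and for every invertible matrix $M$,*
$$
\sin\angle(MV,MT)\le\sum_{i<\ell}\|MP_{i+1}\|\,\|L_i\|\,\|\Pi_iM^{-1}\|.
\tag{3}
$$

*Proof.* The kernel of $\Pi_i:V_i\to T_i$ is $V_{i+1}$. Thus $\dim T_i=\dim V_i-\dim V_{i+1}$, and these numbers add up to $\dim V$.

Let $x\in MT$. Then $x=M\sum_it_i$, where $t_i=\Pi_iM^{-1}x\in T_i$. Put $y=M\sum_iL_it_i$, which lies in $MV$. Since $L_it_i$ lies in the range of the projector $P_i=\Pi_i+P_{i+1}$, we have $L_it_i=t_i+P_{i+1}L_it_i$. Therefore
$$
y-x=\sum_{i<\ell}(MP_{i+1})\,L_i\,(\Pi_iM^{-1})\,x .
$$
Take norms and apply (2). ∎

*Proof of the Theorem.* **(a)** The lemma gives $T\in\mathcal D_k(s,d)$. Take $M=\Phi(j,k)$. By invariance and $\Pi_i=\Pi_i(I-P_{i+1})$, we have
$$
\Pi_iM^{-1}=\Pi_i\,\Phi(k,j)(I-P_{j,i+1}).
$$
Insert (1) into (3), and use $\varphi\le\frac\pi2\sin\varphi$ on $[0,\frac\pi2]$. This gives
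$$
\angle\big(\Phi(j,k)V,\Phi(j,k)T\big)\le\frac\pi2K^2\sum_{i<\ell}\|L_i\|\,\|\Pi_i\|\Big(\frac{\alpha_i}{\beta_i}\Big)^{j-k},
\tag{4}
$$
which proves (a).

**(b)** Take $k=0$ and choose $\varepsilon$ so small that $\alpha_i<\beta_i$ for all $i<\ell$. By (a), the angles $\delta_j=\angle(\Phi(j,0)V,\Phi(j,0)T)$ are summable. For $1\le m\le n$, the triangle inequality gives
$$
|a_{m,n}(V)-a_{m,n}(T)|\le\sum_{j=m}^n(\delta_{j-1}+\delta_j)\le2\sum_{j\ge0}\delta_j<\infty .
\tag{5}
$$
Taking $m=1$ and dividing by $n$ proves the first assertion. The second follows because $T\in\mathcal D_0(s,d)\subseteq\mathcal G(s,d)$.

**(c)** Here $\mathcal D_0(1,d)=\{\mathcal W_0^1,\dots,\mathcal W_0^d\}$ and $\Phi(j,0)\mathcal W_0^i=\mathcal W_j^i$. Apply (b). ∎

The proof of the theorem is now complete and does not depend on anything below.

## 3. Complements

### The accompanying statements in [2]

The same argument gives the statements that accompany the theorem in [2].

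*Omitting gaps* ([2, Remark 3.5]). If $T_i=\{0\}$, then $L_i=0$, so the $i$-th quotient drops out of (4).

*Every trace space occurs.* Suppose $V=\bigoplus_iU_i$ with $U_i\subseteq\mathcal W_k^i$. Then $V_i=\bigoplus_{\nu\ge i}U_\nu$ and $T_i=U_i$, so $\mathcal T_k(V)=V$.

*The projector formula.* Let $Q_i$ be the orthogonal projector onto $V_i$. The map $\sum_i\Pi_iQ_i$ sends $V$ into $T$. It is injective on $V$, because the image of $v\in V_i\setminus V_{i+1}$ has $i$-th component $\Pi_iv\ne0$. Since the dimensions agree, $T=(\sum_i\Pi_iQ_i)V$.

*Uniform outer values* (the first part of [2, Theorem 3.8]). The bound (5) does not depend on $m$ or $n$. Hence $\frac1n\sup_ma_{m+1,m+n}(V)$ and $\frac1n\inf_ma_{m+1,m+n}(V)$ change by $O(1/n)$ when $V$ is replaced by $\mathcal T_0(V)$. So the uniform outer angular values also reduce to trace spaces.

The separate results of [2] on inner angular values for $s=1$ are not treated here.

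### The bound has optimal order

Let $\ell\ge2$, fix $k$, and define
$$
\eta_j=\max_{i<\ell}\ \|\Phi(j,k)P_{k,i+1}\|\,\|\Pi_{k,i}\Phi(k,j)\|,\qquad j\ge k.
$$
By the lemma, every subspace approaches its trace space at speed $O(\eta_j)$. No better bound holds for all subspaces.

**Proposition.** *For a sequence $r_j>0$, the following are equivalent as $j\to\infty$:*

1. *$\angle(\Phi(j,k)V,\Phi(j,k)\mathcal T_k(V))=O(r_j)$ for every nonzero subspace $V$, with a constant depending on $V$;*
2. *$\eta_j=O(r_j)$.*

*Proof.* The lemma shows that 2 implies 1.

Assume 1. Fix $i<\ell$ and a $d\times d$ matrix $E$. Write $M=\Phi(j,k)$, $P=P_{k,i+1}$ and $\Pi=\Pi_{k,i}$, and set
$$
V=(I+PE\Pi)\,\mathcal W_k^i,\qquad N_j=MPE\,\Pi M^{-1}.
$$
The space $V$ lies in $\operatorname{ran}P_{k,i}$, meets $\operatorname{ran}P$ trivially, and satisfies $\Pi V=\mathcal W_k^i$. Hence $\mathcal T_k(V)=\mathcal W_k^i$.

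Taking $n=m$ in (1) shows that $\|P_{j,i+1}\|\le K$ and that the fiber projectors are bounded uniformly in $j$. The matrices $N_j$ are also bounded, since $\|N_j\|\le\|E\|\eta_j$ and $\eta_j\to0$ by the estimates in the proof of (a).

For a unit vector $x$, put $y=\Pi_{j,i}x+N_jx$. Then $y=M(I+PE\Pi)\Pi M^{-1}x\in MV$, and $\|y\|$ is bounded independently of $x$ and $j$. The projector $P_{j,i+1}$ maps $y$ to $N_jx$ and vanishes on $\mathcal W_j^i=M\mathcal T_k(V)$. By (2),
$$
\|N_jx\|\le K\operatorname{dist}(y,\mathcal W_j^i)\le K\|y\|\sin\angle\big(MV,M\mathcal T_k(V)\big).
$$
Thus $\|N_j\|=O(r_j)$.

Apply this to the $d^2$ matrices $E=e_\mu e_\nu^\top$, for which $\|N_j\|=\|MPe_\mu\|\,\|e_\nu^\top\Pi M^{-1}\|$. The norm of a matrix is at most the sum of its column norms, and also at most the sum of its row norms. Summing over $\mu$ and $\nu$ therefore gives $\|MP\|\,\|\Pi M^{-1}\|=O(r_j)$. As $i$ was arbitrary, 2 follows. ∎

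In particular, take $r_j=q_*^{\,j-k}$. Whenever the conclusion printed in [2, Theorem 3.4] holds for a system, the bound (3) is itself $O(q_*^{\,j-k})$.

That conclusion can fail when (1) does not hold with $\varepsilon=0$. Let
$$
A_n=\begin{pmatrix}2&0&0\\0&1&1\\0&0&1\end{pmatrix}\quad\text{for all }n.
$$
The spectrum is $\{2\}\cup\{1\}$, with fibers $\operatorname{span}(e_1)$ and $\operatorname{span}(e_2,e_3)$, so $q_*=\frac12$. The line $V=\operatorname{span}(e_1+e_3)$ has trace space $\operatorname{span}(e_1)$, and $\Phi(j,0)(e_1+e_3)=(2^j,j,1)^\top$. The angle at time $j$ is $\arctan\big(2^{-j}\sqrt{j^2+1}\big)$, which is not $O(2^{-j})$. So the correction made in [5] is necessary.

## References

[1] B. Aulbach and S. Siegmund, *The dichotomy spectrum for noninvertible systems of linear difference equations*, J. Difference Equ. Appl. 7 (2001).

[2] W.-J. Beyn and T. Hüls, *Angular values of nonautonomous linear dynamical systems: Part II – Reduction theory and algorithm*, arXiv:2012.11340.

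[3] W.-J. Beyn, G. Froyland and T. Hüls, *Angular values of nonautonomous and random linear dynamical systems: Part I – Fundamentals*, arXiv:2012.11305.

[4] W.-J. Beyn and T. Hüls, *Angular spectra of linear dynamical systems in discrete time*, arXiv:2404.02694.

[5] W.-J. Beyn and T. Hüls, *Angular maps for visualizing rotational dynamics*, arXiv:2609.24753.

[6] M. Patrão, L. A. B. San Martin and L. Seco, *Conley index and stable sets for flows on flag bundles*, arXiv:0804.1943.

[7] R. J. Sacker and G. R. Sell, *A spectral theory for linear differential systems*, J. Differential Equations 27 (1978).

[8] M. A. Shayman, *Phase portrait of the matrix Riccati equation*, SIAM J. Control Optim. 24 (1986).

[9] J. H. Wilkinson, *Convergence of the LR, QR, and related algorithms*, Comput. J. 8 (1965).
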